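\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\newcommand\NP{\mathbb{N}\mathbb{P}}

\newenvironment{problem}[1]
{\par\medskip\noindent{#1.}\nopagebreak
 \begin{list}{}{\setlength{\labelwidth}{16mm}\setlength{\leftmargin}{18mm}
 \topsep2pt\itemsep2pt}\itshape}
{\end{list}\medskip}

\begin{document}
\title{Direct Hardness Proofs in Dynamic Discrete Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the task of following moving particles that are observed through two X-rays. Alpers and Gritzmann showed that it is $\NP$-hard even for a single time step with known initial positions, and that its uniqueness and counting versions are $\NP$-complete and $\#\P$-complete. Their argument rests on the inner structure of a long hardness proof for three X-rays. We replace both by one short reduction from exact cover. We also give a direct proof of their companion theorem on known displacement fields. The only external input is the hardness of deciding Boolean satisfiability and of counting satisfying assignments.
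\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ particles move in space while two cameras record how many of them lie on each line of sight. From these counts we want to recover where the particles are and which of them went where. This task is called \emph{tomographic particle tracking}; for background and applications see \cite{ag-18,ag-19}.

Reconstructing a set from two X-rays is easy, and so is matching two known sets at minimum cost. The central result of Alpers and Gritzmann \cite[Thm.~2]{ag-18} is that the combination is hard, even for one time step with known initial positions. They reduce from the consistency problem for three X-rays, which Gardner, Gritzmann and Prangenberg \cite{ggp-99} proved to be $\NP$-complete. The statement of that theorem does not suffice for their purpose. They need hard instances in which, for two of the directions, every occupied line carries one point and exactly two candidate positions, and they obtain these by appealing to the construction in \cite{ggp-99}. A complete verification therefore includes that construction. We are not aware of another published proof.

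The present note shows that no third direction is needed. We write a system of $0$-$1$ equations directly into a rectangular grid, with one particle for each occurrence of a variable. The rows express the equations, and the columns force the occurrences of each variable to agree; see Theorem~\ref{thm:main}. The argument is the same for all dimensions and all pairs of directions, and it preserves the number of solutions.

The companion result \cite[Thm.~3]{ag-18} concerns unknown positions and a known affine motion. It is deduced there from the theorem of \cite{ggp-99} for four directions. We remove this dependence as well; see Theorem~\ref{thm:displace}.

Several ingredients come from earlier work. Offering each particle two positions at no cost, placing the initial positions on a line, and reading an affine motion as two further directions are ideas of \cite{ag-18}. Linking the occurrences of a variable in a cycle is the truth-setting device of the textbook reduction to three-dimensional matching \cite[Sect.~3.1.2]{gj}. For related hardness results on bipartite matchings with side constraints see \cite{cfs-06,irt-78,lp-13}. In the second proof we pass through axis-parallel line sums, whose hardness in dimension three is due to Irving and Jerrum \cite{ij-94}. We exclude unwanted cells by a complementary layer, in the spirit of De~Loera and Onn \cite{do-04}, and separate coordinates by the usual encoding in a large base, as in \cite{karp72}.

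Section~\ref{sect:notation} defines the problems and recalls why exact cover is hard. Section~\ref{sect:proofs} contains the two theorems and their proofs, and Section~\ref{sect:conclusion} adds a closing remark.

\section{Notation, basics and main results}\label{sect:notation}

\subsection{Discrete tomography}
Our notation follows \cite{ag-18}. We write $[q]=\{1,\dots,q\}$ and $[q]_0=[q]\cup\{0\}$. A \emph{lattice line} in $\R^d$ is a line $S=\R v$ with $v\in\Z^d\setminus\{0\}$. The \emph{X-ray} $X_SF$ of a finite set $F\subseteq\Q^d$ assigns the number $|F\cap T|$ to each line $T=p+S$, $p\in\Q^d$. A \emph{data function} for $S$ assigns nonnegative integers to these lines. It has finite support and is given by the list of its nonzero values. Whenever we define one, all lines not mentioned receive the value $0$.

Throughout, $d\ge2$ and two different lattice lines $S_1=\R v_1$, $S_2=\R v_2$ are arbitrary but fixed. The \emph{grid} of two data functions for $S_1,S_2$ is the finite set of points that lie on a line from the support of each. It contains every set with these X-rays.

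\subsection{Basic algorithmic problems}
We only need the case of $t=2$ moments in time, and we state the problems of \cite{ag-18} in this restricted form. In the first one the initial positions are known.

\begin{problem}{{\sc TomTrac}$(S_1,S_2)$}
\item[Instance] A set $F^{(1)}=\{p_1,\dots,p_n\}\subseteq\Q^d$; data functions $f_1^{(2)},f_2^{(2)}$, each of total $n$, with grid $G^{(2)}$; weights $w:F^{(1)}\times G^{(2)}\to\Q$.
\item[Task] Find distinct points $g_1,\dots,g_n\in G^{(2)}$ of minimum cost $\sum_k w(p_k,g_k)$ such that $F^{(2)}=\{g_1,\dots,g_n\}$ satisfies $X_{S_i}F^{(2)}=f_i^{(2)}$ for $i\in[2]$, or report that the data are inconsistent.
\end{problem}

In the second one the motion is known. It is a fixed affine transformation $\varphi(p)=Lp+c$, with $L\in\Q^{d\times d}$ invertible and $c\in\Q^d$. Its displacement field is called \emph{proper} if $LS_1,LS_2\notin\{S_1,S_2\}$.

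\begin{problem}{{\sc TomDisplaceTrac}$(\varphi;S_1,S_2)$}
\item[Instance] Data functions $f_i^{(\tau)}$ for $i,\tau\in[2]$, all of the same total.
\item[Task] Find finite sets $F^{(1)},F^{(2)}\subseteq\Q^d$ with $F^{(2)}=\varphi(F^{(1)})$ and $X_{S_i}F^{(\tau)}=f_i^{(\tau)}$ for $i,\tau\in[2]$, or report that there are none.
\end{problem}

Both reductions start from the following problem of \cite{karp72}.

\begin{problem}{{\sc Exact Cover}}
\item[Instance] A system of equations, each stating that a nonempty sum of distinct variables equals $1$.
\item[Question] Does the system have a $0$-$1$ solution?
\end{problem}

In each case the \emph{counting problem} asks for the number of solutions, and the \emph{uniqueness problem} asks, given one solution, whether there is another. For {\sc TomTrac}, these two questions refer to the feasible tuples $(g_1,\dots,g_n)$ whose cost does not exceed a given bound; other conventions are covered after Theorem~\ref{thm:main}. We call a polynomial-time transformation \emph{parsimonious} if it comes with a polynomial-time computable bijection from the old solutions to the new ones. Such a transformation transfers the hardness of existence, uniqueness and counting.

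We take for granted that satisfiability of Boolean formulas is $\NP$-complete \cite{cook71} and that counting satisfying assignments is $\#\P$-complete \cite{valiant79}. The next lemma is a well-known consequence, proved here for completeness.

\begin{lem}\label{lem:cover}
{\sc Exact Cover} and its uniqueness problem are $\NP$-hard. Its counting problem is $\#\P$-hard, even for solvable systems.
\end{lem}

\begin{proof}
Write a formula $\Phi(x_1,\dots,x_r)$ as a circuit of gates $z=\neg(x\vee y)$, where $x$ and $y$ may coincide. For each gate take new variables $\alpha,\beta,\gamma$ and the equations
\[
x+z+\alpha=1,\qquad y+z+\beta=1,\qquad \alpha+\beta+\gamma=1.
\]
If $x=y=0$, their only $0$-$1$ solution is $(z,\alpha,\beta,\gamma)=(1,0,0,1)$. Otherwise it is $(0,1-x,1-y,x+y-1)$. Adding the equation that the output equals $1$, we obtain a parsimonious transformation. For the claims on uniqueness and on solvable systems, apply it to
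\[
(x_0\wedge\Phi)\vee\neg(x_0\vee x_1\vee\dots\vee x_r).
\]
This formula is satisfied by the zero assignment, and its other satisfying assignments correspond to those of $\Phi$.
\end{proof}

\subsection{Main results}
We transform {\sc Exact Cover} parsimoniously to {\sc TomTrac} (Theorem~\ref{thm:main}) and to {\sc TomDisplaceTrac} (Theorem~\ref{thm:displace}). This proves Theorems~2 and~3 of \cite{ag-18}, respectively, including their assertions on uniqueness and counting.

\section{Reductions from exact cover}\label{sect:proofs}

\subsection{On the complexity of tracking from known positions}
We begin with the main theorem.

\begin{thm}[{\cite[Thm.~2]{ag-18}}]\label{thm:main}
{\sc TomTrac}$(S_1,S_2)$, with $t=2$ and $F^{(1)}$ given, is $\NP$-hard. Its uniqueness problem is $\NP$-complete, and its counting problem is $\#\P$-complete.
\end{thm}

\begin{proof}
Take an instance of {\sc Exact Cover} with $q$ equations, and number the occurrences of variables in it by $1,\dots,n$. Let $e(k)\in[q]$ be the equation containing occurrence $k$. Let $\sigma$ be a permutation of $[n]$ with one cycle for each variable, running through the occurrences of that variable.

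Write $(k,i)$ for the point $kv_1+iv_2$. We call the line $iv_2+S_1$ \emph{row} $i$ and the line $kv_1+S_2$ \emph{column} $k$. At time $2$, prescribe one point in each of the columns $1,\dots,n$, one point in each of the rows $1,\dots,q$, and $n-q$ points in row $0$. Particle $k\in[n]$ starts at $p_k=(k,0)$. Its moves to
\[
a_k=(k,e(k))\qquad\text{and}\qquad b_k=(\sigma(k),0)
\]
have weight $0$, and all its other moves have weight $1$.

The $2n$ points $a_k,b_k$ are distinct. In a solution of cost $0$, each particle $k$ moves either to $a_k$ or to $b_k$; put $\xi_k=1$ in the first case and $\xi_k=0$ in the second. Of the $2n$ points, column $\sigma(k)$ contains just $a_{\sigma(k)}$ and $b_k$, and row $i\in[q]$ contains just the $a_k$ with $e(k)=i$. Hence a choice $\xi\in\{0,1\}^n$ meets the X-ray data if, and only if,
\begin{equation}\label{eq:main}
\xi_{\sigma(k)}+(1-\xi_k)=1\quad(k\in[n]),\qquad\quad
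\sum_{k:\,e(k)=i}\xi_k=1\quad(i\in[q]);
\end{equation}
row $0$ then receives the remaining $n-q$ particles automatically. The first condition says that all occurrences of a variable have the same value. The second says that these values solve the given system.

Thus, with cost bound $0$, the transformation is parsimonious, and Lemma~\ref{lem:cover} gives the three hardness assertions. Membership in $\NP$ and $\#\P$ holds because the X-rays and the cost of a tuple of grid points can be checked in polynomial time.
\end{proof}

For a solvable system the solutions of cost $0$ are exactly the optimal ones, and each of them is determined by its set $F^{(2)}$. So uniqueness and counting remain hard if they refer to optimal solutions, or to sets rather than tracks. Also, $F^{(1)}$ lies in one row and is therefore determined by its own two X-rays.

\begin{ex}
For the system $x+y=1$, $y+z=1$ we have $n=4$, and $\sigma$ exchanges $2$ and $3$. The grid and its line sums are
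\[
\begin{array}{cccc|c}
\cdot&\cdot&a_3&a_4&1\\
a_1&a_2&\cdot&\cdot&1\\
b_1&b_3&b_2&b_4&2\\\hline
1&1&1&1&
\end{array}
\]
The solutions of cost $0$ are $(a_1,b_2,b_3,a_4)$ and $(b_1,a_2,a_3,b_4)$. They correspond to $(x,y,z)=(1,0,1)$ and $(0,1,0)$.
\end{ex}

\subsection{On the complexity of tracking with a known displacement field}
The companion theorem needs one geometric fact: a box in $\Z^4$ can be mapped to $\R^d$ so that its axes take any four given directions and no new candidate points arise.

\begin{lem}\label{lem:project}
Fix four different lattice lines $S_i=\R v_i$, $i\in[4]$, in $\R^d$. Given $B=[M]_0^4$ with $M\in\N$, one can compute in polynomial time a linear map $\pi:\Z^4\to\Z^d$ with the following properties.
\begin{enumerate}
\item[(i)] For $x,y\in B$ and $i\in[4]$, we have $\pi(x)-\pi(y)\in S_i$ if, and only if, $x$ and $y$ agree outside coordinate $i$. In particular, $\pi$ is injective on $B$.
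\item[(ii)] A point that lies in $\pi(B)+S_i$ for every $i\in[4]$ lies in $\pi(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $P\in\Z^{2\times d}$ such that $\delta_{ij}=\det(Pv_i,Pv_j)\ne0$ for all $i\ne j$. This is possible since each of these determinants is a nonzero polynomial in the entries of $P$. Set
\[
N=1+3M\max_{i,j}\delta_{ij}^2,\qquad \pi(x)=\sum_{l=1}^4N^lx_lv_l.
\]
The linear form $\lambda_i(p)=\det(Pv_i,Pp)$ vanishes on $S_i$, and $\lambda_i(\pi(x))=\sum_lN^l\delta_{il}x_l$. We may compare coefficients in the sums below, because an equation $\sum_lc_lN^l=0$ with integers $|c_l|<N$ forces all $c_l$ to vanish.

(i) If $\pi(x)-\pi(y)\in S_i$, then $\sum_lN^l\delta_{il}(x_l-y_l)=0$, so $x_l=y_l$ for $l\ne i$. The converse is clear.

(ii) Let $p\in\pi(x^i)+S_i$ with $x^i\in B$ for $i\in[4]$. For distinct $i,j,k$, Cramer's rule in the plane gives
\[
\delta_{jk}\lambda_i(p)+\delta_{ki}\lambda_j(p)+\delta_{ij}\lambda_k(p)=0.
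\]
Substitute $\lambda_i(p)=\sum_lN^l\delta_{il}x^i_l$, and likewise for $j$ and $k$. The coefficient of $N^k$ is $\delta_{jk}\delta_{ik}(x^i_k-x^j_k)$, so $x^i_k=x^j_k$. Hence there is an $x\in B$ that agrees with each $x^i$ outside coordinate $i$. It follows that $p-\pi(x)\in S_1\cap S_2=\{0\}$.
\end{proof}

\begin{thm}[{\cite[Thm.~3]{ag-18}}]\label{thm:displace}
If the displacement field of $\varphi$ is proper, then {\sc TomDisplaceTrac}$(\varphi;S_1,S_2)$, with $t=2$, is $\NP$-hard. Its uniqueness problem is $\NP$-hard, and its counting problem is $\#\P$-hard.
\end{thm}

\begin{proof}
Take an instance of {\sc Exact Cover}. We may assume that every variable occurs in at least two equations and that any two equations share at most one variable. Indeed, list each equation twice, so that $\sigma$ has no fixed point, and pass to the system \eqref{eq:main}, with its first condition written as $\xi_k+\eta_k=1$, $\eta_k+\xi_{\sigma(k)}=1$ in new variables $\eta_k$. This step is parsimonious.

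\smallskip
\emph{Three coordinate directions.}
Number the equations of the resulting system by $1,\dots,q$, and call its variables $x_1,\dots,x_r$. For each $j\in[r]$, arrange the equations containing $x_j$ in a directed cycle $C_j$. By our assumption, no arc is a loop and no arc belongs to two cycles. Let $H\subseteq\Z^3$ consist of the points
\[
(i,i,j),\quad(i,i',j),\quad(i,i',0)\qquad\bigl(j\in[r],\ (i,i')\text{ an arc of }C_j\bigr).
\]
Let $\mathcal L$ be the set of axis-parallel lines that meet $H$. We claim that the sets $E\subseteq H$ meeting each line of $\mathcal L$ exactly once correspond bijectively to the solutions of the system.

Write $*$ for a free coordinate. Each arc $(i,i')$ of $C_j$ gives three lines $(i,*,j)$, $(*,i',j)$ and $(i,i',*)$. Each of them contains $(i,i',j)$ and exactly one other point of $H$, namely $(i,i,j)$, $(i',i',j)$ and $(i,i',0)$, respectively. Following the cycles, we see that $E$ meets all these lines exactly once if, and only if, its characteristic function has the form
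\[
\chi_E(i,i,j)=\chi_E(i,i',0)=x_j,\qquad\chi_E(i,i',j)=1-x_j
\]
for all arcs $(i,i')$ of $C_j$, with $x_1,\dots,x_r\in\{0,1\}$. The remaining lines of $\mathcal L$ are $(i,i,*)$, $(i,*,0)$ and $(*,i,0)$ for $i\in[q]$. On each of these, the number of points of $E$ is the left-hand side of equation $i$. This proves the claim.

\smallskip
\emph{A fourth coordinate direction.}
Next we express the restriction $E\subseteq H$ by X-rays in $\R^4$. For $h\in H$ and $\ell\in\mathcal L$, prescribe
\[
1\ \text{ on }\{h\}\times\R,\qquad
1\ \text{ on }\ell\times\{0\},\qquad
|\ell\cap H|-1\ \text{ on }\ell\times\{1\}.
\]
These four data functions all have total $|H|$. A set with these X-rays lies in $H\times\{0,1\}$ and has one point above each $h\in H$. It is therefore of the form
\[
K=(E\times\{0\})\cup((H\setminus E)\times\{1\}),\qquad E\subseteq H.
\]
Such a set meets the data if, and only if, $|E\cap\ell|=1$ for all $\ell\in\mathcal L$.

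\smallskip
\emph{The given directions.}
Put $S_3=L^{-1}S_1$ and $S_4=L^{-1}S_2$. By properness, the lattice lines $S_1,\dots,S_4$ are different. Apply Lemma~\ref{lem:project} with $M=\max\{q,r\}$. For $x\in B$, let $f_i(\pi(x)+S_i)$ be the value prescribed above for the line through $x$ parallel to the $i$-th axis. By (i), this defines data functions $f_1,\dots,f_4$ of total $|H|$. By (ii), every set $F$ with these X-rays equals $\pi(K)$ for some $K\subseteq B$. By (i), this $K$ is unique, and $\pi(K)$ has the X-rays $f_1,\dots,f_4$ precisely when $K$ meets the data in $\R^4$.

Finally, for $i\in[2]$ and lines $T$ parallel to $S_i$, set
\[
f_i^{(1)}(T)=f_i(T),\qquad f_i^{(2)}(T)=f_{i+2}(\varphi^{-1}(T)).
\]
Since $|\varphi(F)\cap T|=|F\cap\varphi^{-1}(T)|$, the pair $(F,\varphi(F))$ solves this instance if, and only if, $X_{S_i}F=f_i$ for all $i\in[4]$. Every step runs in polynomial time and is parsimonious, so Lemma~\ref{lem:cover} completes the proof.
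\end{proof}

\section{Conclusion}\label{sect:conclusion}
Neither theorem requires the hardness results of static discrete tomography. For known initial positions, the reason for the hardness is visible in \eqref{eq:main}: the X-ray in one direction passes a binary choice from particle to particle, and the X-ray in the other direction adds up the choices.

\begin{thebibliography}{99}

\bibitem{ag-18}
A.~Alpers and P.~Gritzmann, \emph{Dynamic discrete tomography}, Inverse Problems \textbf{34} (2018), 034003; arXiv:1712.04217.

\bibitem{ag-19}
A.~Alpers and P.~Gritzmann, \emph{On the reconstruction of static and dynamic discrete structures}, in: The Radon Transform: The First 100 Years and Beyond (R.~Ramlau and O.~Scherzer, eds.), De Gruyter, 2019, pp.~297--339; arXiv:1809.06141.

\bibitem{cfs-06}
S.~Caracciolo, D.~Fichera, and A.~Sportiello, \emph{One-in-two-matching problem is NP-complete}, arXiv:cs/0604113, 2006.

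\bibitem{cook71}
S.~A. Cook, \emph{The complexity of theorem-proving procedures}, Proc. 3rd ACM Symposium on Theory of Computing, 1971, pp.~151--158.

\bibitem{do-04}
J.~De~Loera and S.~Onn, \emph{The complexity of three-way statistical tables}, SIAM J. Comput. \textbf{33} (2004), 819--836.

\bibitem{ggp-99}
R.~J. Gardner, P.~Gritzmann, and D.~Prangenberg, \emph{On the computational complexity of reconstructing lattice sets from their X-rays}, Discrete Math. \textbf{202} (1999), 45--71.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}, Freeman, 1979.

\bibitem{ij-94}
R.~W. Irving and M.~R. Jerrum, \emph{Three-dimensional statistical data security problems}, SIAM J. Comput. \textbf{23} (1994), 170--184.

\bibitem{irt-78}
A.~Itai, M.~Rodeh, and S.~L. Tanimoto, \emph{Some matching problems for bipartite graphs}, J. ACM \textbf{25} (1978), 517--525.

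\bibitem{karp72}
R.~M. Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations (R.~E. Miller and J.~W. Thatcher, eds.), Plenum, 1972, pp.~85--103.

\bibitem{lp-13}
V.~B. Le and F.~Pfender, \emph{Complexity results for rainbow matchings}, arXiv:1312.7253, 2013.

\bibitem{valiant79}
L.~G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979), 410--421.

\end{thebibliography}

\end{document}
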